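\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Cp}{\mathcal C_p}
\newcommand{\Res}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lloc}{\lambda_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title{Uniqueness, Convergent Expansions and a First-Order Transition
for $L^p$-Perturbed Moser--Trudinger Functionals on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

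\begin{document}
\maketitle

\begin{abstract}
Let $S(\lambda,p)$ be the supremum of
$\int_{\R^2}(e^{4\pi u^2}-1-\lambda|u|^p)\,dx$ over the unit ball of
$H^1(\R^2)$. For fixed $p>4$, Guo and Liu found two terms of
$S(\lambda,p)-4\pi$ as $\lambda\to\infty$. For every $p>4$ we prove that
their limiting profile is unique, that their second coefficient is positive,
and that for large $\lambda$ the extremal is unique and $S(\lambda,p)$ is a
convergent power series in $\lambda^{-2/(p-4)}$. The series is uniform as
$p\downarrow4$ and gives the exact prefactor in their logarithmic
asymptotics. For $p$ near $4$ we find where this description ends: it holds
down to a parameter $\Lambda(p)$ at which two distinct radial extremals
coexist and $S(\cdot,p)$ has a corner. Finally, for every $p\ge2$ the
function $S(\cdot,p)$ is real-analytic outside a finite set, and for
$2\le p\le4$ there are only finitely many extremals up to symmetry, also at
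the attainment thresholds.
\end{abstract}

\section{Introduction and main results}

This paper concerns the value and the extremals of
\begin{equation}\label{eq:problem}
 S(\lambda,p)=\sup_{u\in\A}J_{\lambda,p}(u),\qquad
 J_{\lambda,p}(u)=\int_{\R^2}\bigl(e^{4\pi u^2}-1-\lambda|u|^p\bigr)\,dx,
 \qquad p\ge2,
\end{equation}
where $\A=\{u\in H^1(\R^2):\|\nabla u\|_2^2+\|u\|_2^2\le1\}$. A function is
\emph{normalized} if its $H^1$ norm is one. It is \emph{centred radial} if it
is a nonnegative, nonincreasing function of $r=|x|$. Integrals without a
domain are over $\R^2$, and $(\cdot,\cdot)$ is the $L^2$ pairing. Throughout,
$\eps=p-4$.

Ruf~\cite{Ruf} proved that the supremum is finite. Maximizing sequences may
concentrate, as on the disk~\cite{CC}, or vanish~\cite{Ishiwata}.
Chen--Jiang--Lu--Zhu~\cite{Chen} decided attainment away from certain
thresholds, and Guo--Liu~\cite{GL} proved attainment and compactness at the
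thresholds. The set of $\lambda$ for which an extremal exists is an interval
$[\lambda_-,\lambda_+]$ if $p=2$, a half-line $(-\infty,\lambda_*(p)]$ with
$\lambda_*(p)>0$ if $2<p\le4$, and $\R$ if $p>4$.

For $p>4$, Guo and Liu introduced the limiting problem
\begin{equation}\label{eq:limit-problem}
 \Cp=\max_{\|v\|_2=1}
 \bigl(8\pi^2\|v\|_4^4-4\pi\|\nabla v\|_2^2-\|v\|_p^p\bigr)>0.
\end{equation}
They proved \cite[Theorem 1.3]{GL} that, for fixed $p$ and $\lambda\to\infty$,
\begin{equation}\label{eq:GL-two}
 S(\lambda,p)=4\pi+\Cp\lambda^{-2/\eps}+D_p\lambda^{-4/\eps}
 +o(\lambda^{-4/\eps}).
\end{equation}
Here $D_p$ is the largest value of
$\frac{32\pi^3}{3}\|v\|_6^6-4\pi\|\nabla v\|_2^4-\Cp\|\nabla v\|_2^2$ on the
centred radial maximizers of \eqref{eq:limit-problem}. Its sign was left
undetermined, and the rescaled extremals were shown to converge along
subsequences. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$
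in $H^1(\R^2)$, which optimizes the Gagliardo--Nirenberg
inequality~\cite{Weinstein}, and put $\lloc=8\pi^2-2\pi\|Q\|_2^2$. By
\cite[Theorem 1.4]{GL}, $0<\lloc<\lambda_*(4)$ and
\begin{equation}\label{eq:GL-log}
 \lim_{p\downarrow4}\eps\log\bigl(S(\lambda,p)-4\pi\bigr)
 =2\log\frac{\lloc}{\lambda}\qquad\text{for fixed }\lambda>\lambda_*(4).
\end{equation}

We obtain one exact formula that contains both \eqref{eq:GL-two} and
\eqref{eq:GL-log}. It requires uniqueness and nondegeneracy in
\eqref{eq:limit-problem}, whose Euler--Lagrange equation is a double-power
Schr\"odinger equation. Lewin--Rota Nodari~\cite{LRN} proved these properties
at fixed frequency. They conjectured the monotonicity of the mass that is
needed to pass to fixed mass. The planar cubic--quintic case $p=6$ is treated
by Jiang--Wang--Xiao--Zhang--Zhu~\cite{Jiang}. Luo~\cite{Luo} recently proved
the mass-subcritical and mass-critical cases of the conjecture in $\R^3$, and
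Proposition~\ref{prop:mass} adapts his method to the plane. The sign of $D_p$
needs a different argument, a majorization estimate that uses the exact value
of the mass. Uniqueness for unperturbed Moser--Trudinger problems was proved
by Li--Sun~\cite{LiSun} on the disk (see also~\cite{GL2}), and by
Cassani--Zhang--Zhu~\cite{CZZ} for the scale-invariant subcritical inequality
on $\R^2$.

The natural expansion variable is
\begin{equation}\label{eq:y}
 y=\eps^{-2}\,\Cp\,\lambda^{-2/\eps}.
\end{equation}

\begin{theorem}\label{thm:series}
\begin{enumerate}
\item For every $p>4$, problem \eqref{eq:limit-problem} has exactly one
centred radial maximizer $v_p$, and $D_p>0$.
\item There are real-analytic functions $a_j$ on $[4,\infty)$ with the
following property. For every $\bar p>4$ there are $C,\lambda_0>0$ such that,
whenever $4<p\le\bar p$ and $\lambda\ge\lambda_0$, one has
$|a_j(p)|\le C^j$, $Cy\le\frac12$ and
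\begin{equation}\label{eq:series}
 S(\lambda,p)=4\pi+\eps^2\sum_{j=1}^\infty a_j(p)\,y^j.
\end{equation}
Moreover $a_1=1$, $a_2(p)=\eps^2D_p/\Cp^2$ for $p>4$, $a_2(4)>0$, and
\begin{equation}\label{eq:tree}
 a_j(4)=\frac{j^{j-2}}{j!}\bigl(2a_2(4)\bigr)^{j-1}.
\end{equation}
\item In the same range, the extremal is unique up to sign and translation.
For fixed $p$, its centred radial representative satisfies
$\lambda^{1/\eps}u_\lambda(\lambda^{1/\eps}\,\cdot)=v_p+O(\lambda^{-2/\eps})$
in $H^1$.
\end{enumerate}
\end{theorem}

Extremals exist for every $\lambda$ when $p>4$, so one may ask whether
uniqueness and analyticity also hold for every $\lambda$. They do not, and for
$p$ near $4$ we locate the parameter at which they first fail. Let
$\mathcal E$ be the set of centred radial extremals for $S(\lambda_*(4),4)$,
and put
\[
 \mathcal L(u)=\|u\|_4^{-4}\int u^4\log|u|\,dx .
\]

\begin{theorem}\label{thm:transition}
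There is $\eps_0>0$ and, for $4<p<4+\eps_0$, a number
\begin{equation}\label{eq:Lambda}
 \Lambda(p)=\lambda_*(4)\Bigl(1-\eps\min_{\mathcal E}\mathcal L+o(\eps)\Bigr)
\end{equation}
with the following properties.
\begin{enumerate}
\item For every $\lambda>\Lambda(p)$, the extremal is unique up to sign and
translation. Formula \eqref{eq:series} holds for every $\lambda\ge\Lambda(p)$.
Uniformly on this half-line, as $p\downarrow4$,
\begin{equation}\label{eq:prefactor}
 S(\lambda,p)-4\pi=\lloc\,e^{-1-2\mathcal L(Q)}\,\eps
 \Bigl(\frac{\lloc}{\lambda}\Bigr)^{2/\eps}\bigl(1+O(\eps)\bigr).
\end{equation}
\item At $\lambda=\Lambda(p)$ there are at least two centred radial extremals.
The derivative of $S(\cdot,p)$ jumps there by an amount that stays bounded
away from zero as $p\downarrow4$.
\end{enumerate}
\end{theorem}

The last theorem covers all parameters. At the thresholds, it strengthens the
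compactness in \cite[Theorems 1.1 and 1.2]{GL} to finiteness, and the
one-sided slopes to convergent expansions.

\begin{theorem}\label{thm:global}
Let $p\ge2$.
\begin{enumerate}
\item The function $S(\cdot,p)$ is real-analytic outside a finite set
$Z_p\subset\R$. On each side of a point $\lambda'\in Z_p$ it is locally a
convergent power series in $|\lambda-\lambda'|^{1/N}$, for some integer
$N\ge1$.
\item If $p\le4$, or if $\lambda\notin Z_p$, then $S(\lambda,p)$ has only
finitely many extremals up to sign and translation.
\end{enumerate}
\end{theorem}

We do not decide whether the extremal at a threshold is unique, or whether
$Z_p$ can be taken empty for large $p$.

Section~\ref{sec:prelim} collects the compactness tools and studies the
limiting equation. Section~\ref{sec:series} proves
Theorems~\ref{thm:series} and~\ref{thm:transition}, and
Section~\ref{sec:global} proves Theorem~\ref{thm:global}.

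\section{Preliminary results and the limiting equation}\label{sec:prelim}

Besides the results quoted above, we take the following facts from
\cite{Chen,GL}.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item Every extremal is normalized, and its Schwarz rearrangement is an
extremal with the same gradient norm. For $p>2$ one has
$S(\lambda,p)\ge4\pi$, with strict inequality exactly when $p>4$ or
$\lambda<\lambda_*(p)$. The function $S(\cdot,2)$ is positive, at least
$4\pi-\lambda$, and affine on each side of $[\lambda_-,\lambda_+]$.
\item Let $u_j$ be normalized and centred radial. If $u_j\rightharpoonup0$
and $\liminf\int(e^{4\pi u_j^2}-1)\ge4\pi$, then $\|\nabla u_j\|_2\to0$. If
$\|\nabla u_j\|_2\to0$, then $\int(e^{4\pi u_j^2}-1)\to4\pi$.
\item For $p>2$, a normalized centred radial maximizing sequence with a
nonzero weak limit converges in $H^1$ to an extremal.
\item Let $I$ be a compact interval on which $S(\cdot,p)$ is attained. The
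pairs $(\lambda,u)$, with $\lambda\in I$ and $u$ a centred radial extremal at
$\lambda$, form a compact subset of $I\times H^1$.
\end{enumerate}
\end{lemma}

These are contained in \cite[Theorems 1.1--1.2, Lemmas 2.2--2.7]{GL} and
\cite[Theorem 1.1]{Chen}. For $p>2$ and away from the threshold, (iv) follows
from (i)--(iii), since weakly null centred radial sequences tend to zero in
$L^p$.

\begin{lemma}\label{lem:EL}
A centred radial extremal $u$ is positive, belongs to $H^2\cap C^2$, and solves
\begin{equation}\label{eq:EL}
 \mu(-\Delta u+u)=4\pi ue^{4\pi u^2}-\tfrac p2\lambda u^{p-1},\qquad
 \mu\|u\|_2^2=J_{\lambda,p}(u).
\end{equation}
Every extremal is, up to sign, a translate of a centred radial one.
\end{lemma}

\begin{proof}
The Lagrange multiplier $\mu$ is nonzero, because the right side of the
equation does not vanish identically. That side lies in $L^2$, so elliptic
regularity and the strong maximum principle apply. The second relation is the
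planar Pohozaev identity, valid for every $H^1$ solution. By uniqueness for
the radial initial value problem, the zeros of $u'$ are isolated. If $w$ is
any extremal, Lemma~\ref{lem:known}(i) and the Brothers--Ziemer
theorem~\cite{BZ} therefore show that $|w|$ is a translate of its
rearrangement. Since $w\in H^2$ is continuous and $|w|>0$, its sign is
constant.
\end{proof}

The power $u^{p-1}$ is in general not analytic on $H^1$, so we use a space
with a prescribed decay rate. Put $\psi(r)=(1+r)^{-1/2}e^{-r}$. Let $X$ and
$Y_\gamma$ be the spaces of continuous radial functions with norms
$\sup|U|/\psi$ and $\sup e^{\gamma r}|f|$. Let
$X_+=\{U\in X:\inf U/\psi>0\}$, an open set, and let $\Res=(-\Delta+1)^{-1}$.

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item For $\gamma>1$, the operator $\Res:Y_\gamma\to X$ is compact, and
$(U,p)\mapsto U^{p-1}$ is real-analytic from $X_+\times(1+\gamma,\infty)$ to
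$Y_\gamma$.
\item Let $U_j\in C^2$ be nonzero, centred radial and bounded in
$L^2\cap L^\infty$. Suppose that $|-\Delta U_j+U_j|\le CU_j^q$ with $q>1$.
Then $U_j\in X_+$, and a subsequence converges in $X$ to an element of $X_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of modified Bessel functions,
\begin{equation}\label{eq:resolvent}
 \Res f(r)=K_0(r)\int_0^\infty I_0f\,s\,ds
 +\int_r^\infty\bigl[I_0(r)K_0(s)-K_0(r)I_0(s)\bigr]f(s)\,s\,ds .
\end{equation}
The bracket has modulus at most $K_0(r)I_0(s)$. Hence $\Res f/K_0$ converges
at infinity, uniformly on bounded subsets of $Y_\gamma$. Since $K_0/\psi$ has
a positive limit, local estimates and the Arzel\`a--Ascoli theorem give
compactness. Next write $U^{p-1}=\exp((p-1)\log(U/\psi))\,\psi^{p-1}$. The
first factor is analytic in the Banach algebra of bounded continuous
functions. The second is holomorphic in $Y_\gamma$ for
$\operatorname{Re}p>1+\gamma$.

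For (ii), monotonicity gives $U_j\le C/r$. Fix $\theta\in(1/q,1)$. Outside a
fixed ball $-\Delta U_j+\theta^2U_j\le0$, so $U_j\le Ce^{-\theta r}$ by
comparison. Thus $f_j=-\Delta U_j+U_j$ is bounded in $Y_{q\theta}$, and $U_j$
is precompact in $X$. We have $|f_j|\le Ce^{-(q-1)\theta r}U_j$, and
$sI_0(s)K_0(s)$ is bounded. By \eqref{eq:resolvent}, there is $R$ independent
of $j$ such that the oscillation of $U_j/K_0$ on $[R,\infty)$ is at most half
its supremum there. At the origin $U_j\le CU_j^q$, so $U_j(0)$ is bounded
below. Harnack's inequality bounds $U_j(R)$ below. Hence $U_j/\psi$ has a
positive lower bound independent of $j$.
\end{proof}

We now study positive radial $H^1$ solutions of
\begin{equation}\label{eq:limit}
 -\Delta U+U=U^3-cU^{p-1},\qquad p\ge4,\quad c\ge0,
\end{equation}
and their linearizations $L=-\Delta+1-3U^2+(p-1)cU^{p-2}$. If $c=0$ or $p=4$,
the only solution is $Q/\sqrt{1-c}$, for $c<1$, and $L$ has no radial
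kernel~\cite{Kwong}. For $p>4$ and $c>0$, the mass-preserving substitution
$\sqrt\omega\,U(\sqrt\omega\,x)$ with $\omega=c^{2/\eps}$ gives the equation
of~\cite{LRN}. By \cite[Theorems 2 and 4]{LRN}, there is $c^*>0$ such that a
solution exists exactly for $c<c^*$. It is unique and decreasing, it decays
exponentially with its derivatives, and $L$ has no radial kernel. The mass
$M(c)=\|U\|_2^2$ is $C^1$ on $(0,c^*)$ and tends to infinity at $c^*$.

Regard the following as functions of $r$:
\begin{gather*}
 k=U^2-cU^{p-2}-1,\qquad \bar k=\tfrac12U^2-\tfrac{2c}pU^{p-2}-1,\qquad
 P=2U^2-(p-2)cU^{p-2},\\
 \zeta=-U'/U,\qquad E=U'^2+\bar kU^2 .
\end{gather*}
Then $L=-\Delta-k-P$ and $k'=-\zeta P$. The radial equation gives
\begin{equation}\label{eq:radial}
 \zeta'+\frac\zeta r=\zeta^2+k,\qquad
 E(r)=2\int_r^\infty\frac{U'^2}{s}\,ds>0,\qquad (r^2E)'=2r\bar kU^2 .
\end{equation}

The next proof follows Luo's three-dimensional argument
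\cite[Section 2]{Luo}, in both the substitution and the integration from
infinity.

\begin{proposition}\label{prop:mass}
For $p>4$, one has $M'(c)>0$ on $(0,c^*)$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:Theta}
 \Theta:=\tfrac34+r\zeta+\tfrac32r^2\zeta'-\tfrac14r^2P>\tfrac12 .
\end{equation}
Since $E>0$ and $p\ge4$, we have $\zeta'+\zeta/r>k-\bar k\ge P/4$. Thus
$\Theta>\frac34+\frac12r^2\zeta'$. Differentiating the first equation in
\eqref{eq:radial} gives
\[
 (rU^2\zeta')'=rU^2\zeta\,(r^{-2}-P),\qquad
 \Bigl(rU^2\zeta'+\frac{U^2}{2r}\Bigr)'=-rU^2\zeta P-\frac{U^2}{2r^2}.
\]
The function $P/U^2$ increases with $r$. If $P(r)\le0$, integrate the first
identity over $(0,r)$ to get $\zeta'(r)\ge0$. If $P(r)>0$, integrate the
second over $(r,\infty)$ to get $r^2\zeta'(r)>-\frac12$. This proves
\eqref{eq:Theta}.

Put $b=1-r\zeta$, so that $Ub=U+rU'$. For radial $f,g$,
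\begin{equation}\label{eq:Lb}
 (L(Uf),Ug)=\int(f'g'-Pfg)U^2\,dx,\qquad L(Ub)=(\eps cU^{p-2}-2)U .
\end{equation}
Let $\phi=Ug$ be radial, smooth and compactly supported, with $(U,\phi)=0$.
Then $\eta=2r^{-2}U^{-2}\int_0^rU\phi\,s\,ds$ is smooth and compactly
supported, and $g=b\eta+\frac r2\eta'$. Set
$\tilde g=b\eta^2+r\eta\eta'$. Direct computation gives
$rU^2\tilde g=(\frac12r^2U^2\eta^2)'$ and
\[
 g^2-b\tilde g=\tfrac{r^2}4\eta'^2,\qquad
 g'^2-b'\tilde g'=\bigl((b+\tfrac12)\eta'+\tfrac r2\eta''\bigr)^2-rb'\eta'^2 .
\]
Use these to evaluate $(L\phi,\phi)-(L(Ub),U\tilde g)$ by the first formula
in \eqref{eq:Lb}. Integrate the term in $\eta'\eta''$ by parts, using
$(r^2U^2)'=2rU^2b$. Evaluating $(L(Ub),U\tilde g)$ by the second formula, we
obtain
\begin{equation}\label{eq:form}
 (L\phi,\phi)=\int\Bigl[\tfrac{r^2}4\eta''^2+\Theta\eta'^2
 +\tfrac12\eps(p-2)c\,U^{p-2}r\zeta\,\eta^2\Bigr]U^2\,dx .
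\end{equation}
Drop the first two terms. By density and Fatou's lemma, $(L\phi,\phi)>0$ for
every nonzero radial $\phi\in H^1$ orthogonal to $U$.

If $w=L^{-1}U$ were orthogonal to $U$, then $(Lw,w)=0$, which is impossible.
Since $L\partial_cU=-U^{p-1}$ and $(U,Ub)=0$, formula \eqref{eq:Lb} gives
$M'(c)=-4(U,w)/(\eps c)\ne0$. The sign is positive because $M\to\infty$ at
$c^*$.
\end{proof}

Let $v$ be a centred radial maximizer of \eqref{eq:limit-problem}. By
\cite[Lemma 4.2]{GL},
\[
 -\Delta v+\omega v=4\pi v^3-\tfrac p{8\pi}v^{p-1},\qquad
 4\pi\omega=\Cp+4\pi\|\nabla v\|_2^2 .
\]
Write $v=\sqrt{\omega/4\pi}\,U(\sqrt\omega\,\cdot)$. Then $U$ solves
\eqref{eq:limit} with $c=\frac p2(4\pi)^{-p/2}\omega^{\eps/2}$ and
$\|U\|_2^2=4\pi$. Recall that $\|Q\|_2^2<4\pi$, since $\lloc>0$. By
Proposition~\ref{prop:mass}, \emph{for each $p\ge4$ there is exactly one
solution $(U_p,c_p)$ of \eqref{eq:limit} with mass $4\pi$}. It satisfies
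$c_p>0$ and $M'(c_p)>0$. For $p=4$ this is explicit:
$c_4=1-\|Q\|_2^2/4\pi$. Define
\[
 \ell_p=\frac2p(4\pi)^{p/2}c_p,\qquad A_p=\frac{c_p}p\|U_p\|_p^p,\qquad
 d_p=\frac16\|U_p\|_6^6-\|\nabla U_p\|_2^2 .
\]
The identities $\int\bar kU^2=0$ and $\int kU^2=\|\nabla U\|_2^2$ give
$4\pi-\|\nabla U_p\|_2^2=\eps A_p$. Since $\omega=\ell_p^{2/\eps}$ and
$\|Q\|_4^4=2\|Q\|_2^2$, we find
\begin{equation}\label{eq:constants}
 \Cp=\eps A_p\ell_p^{2/\eps},\qquad D_p=d_p\ell_p^{4/\eps},\qquad
 \ell_4=\lloc,\qquad A_4=\lloc/\|Q\|_2^2 .
\end{equation}

\begin{proposition}\label{prop:sign}
For every $p\ge4$, one has $d_p>0$.
\end{proposition}

\begin{proof}
Write $U=U_p$, $c=c_p$, $\rho=U^2$ and $n=p/2-1\ge1$. We use the variable
$m=\int_0^r\rho\,s\,ds\in[0,2)$ and the average
$\av f=\frac1{4\pi}\int fU^2dx=\frac12\int_0^2f\,dm$. Define $h$ and $\delta$
by
\[
 \av\rho=2h,\qquad \av{\zeta^2}=h(1-\delta).
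\]
The identities $\av{\bar k}=0$ and $\av k=\av{\zeta^2}$ become
\begin{equation}\label{eq:hdelta}
 h=1+\frac{c\av{\rho^n}}{n+1},\qquad
 c\av{\rho^n}=\frac{n+1}n\,h\delta,\qquad 1=h\Bigl(1-\frac\delta n\Bigr).
\end{equation}

\emph{Comparison with a Gaussian.}
Let $\Phi(m)=h^{-1}\int_0^m\rho\,dm$, so that $\Phi(2)=4$ and $\Phi'(2)=0$.
We claim that $\Phi(m)\ge m(4-m)$. Since $\rho$ decreases,
$\int_0^m\rho^n\,dm\ge m\av{\rho^n}$. Hence \eqref{eq:radial} and
\eqref{eq:hdelta} give
\[
 r^2E=2\int_0^m\bar k\,dm\le h(\Phi-2m).
\]
Apply the Cauchy--Schwarz inequality to $\rho=2\int_r^\infty U|U'|\,ds$ and
to $m=\int_0^r\rho\,s\,ds$. This gives $\rho^2\le2(2-m)E$ and
$m^2\le\frac12hr^2\Phi$. Therefore
\begin{equation}\label{eq:Phi}
 m^2\Phi'^2\le(2-m)\,\Phi\,(\Phi-2m).
\end{equation}
The positive function $T=(\Phi-2m)/(m(2-m))$ extends continuously to $[0,2]$,
with $T(2)=1$. Letting $m\to0$ in \eqref{eq:Phi} gives $\Phi'(0)\ge4$, that
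is, $T(0)\ge1$. Suppose that $T$ has an interior minimum $\tau<1$ at $m=2-z$.
At that point
\[
 \Phi=m(2+\tau z),\qquad \Phi'=2(1-\tau)+2\tau z\ge(1+\tau)z .
\]
But \eqref{eq:Phi} gives
$\Phi'^2\le\tau(2+\tau z)z^2\le2\tau(1+\tau)z^2<(1+\tau)^2z^2$. This
contradiction proves the claim. Thus $\rho/h$ majorizes $4-2m$ on $[0,2]$, and
the Hardy--Littlewood--P\'olya inequality gives
\begin{equation}\label{eq:gauss}
 \av{\rho^n}\ge\frac{(4h)^n}{n+1}.
\end{equation}

\emph{A lower bound for $\delta$.}
Among functions of mass $4\pi$, $U$ maximizes
\[
 \bigl(\tfrac12\av\rho-\av{\zeta^2}\bigr)\big/\av{\rho^n}^{1/n},
\]
where the averages are formed from the competing function. For $p>4$ this
follows by optimizing \eqref{eq:limit-problem} over the dilations
$sv(s\,\cdot)$. For $p=4$ it is the Gagliardo--Nirenberg inequality. We
compare with the test profile $\sqrt{12}\,(1+r^2)^{-2}$ of~\cite{GL}. For
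this profile $\av{\zeta^2}=\frac{12}5$ and
$\av{\rho^j}=3\cdot12^j/(4j+3)$, so the numerator is $\frac6{35}$. With
\eqref{eq:gauss} we get
\begin{equation}\label{eq:delta}
 \delta\ge\frac6{35}\cdot\frac4{12}\Bigl(\frac{4n+3}{3n+3}\Bigr)^{1/n}
 \ge\frac2{35}.
\end{equation}

\emph{The sixth moment.}
Testing \eqref{eq:limit} with $U^3$ gives
$\av{\rho k}=3\av{U'^2}=3\av E-3\av{\rho\bar k}$. Equivalently,
\begin{equation}\label{eq:sixth}
 \frac52\av{\rho^2}=3\av E+8h+\frac{n+4}{n+1}\,c\av{\rho^{n+1}} .
\end{equation}
Integration by parts and the Cauchy--Schwarz inequality give
\[
 \av E=\frac14\int_0^2m\Bigl(\frac{d\rho}{dm}\Bigr)^2dm
 \ge\frac18\Bigl(\int_0^2m\frac{d\rho}{dm}\,dm\Bigr)^2=2h^2 .
\]
Write $\av{\rho^2}=2h^2R$, so that $R\ge2$. Log-convexity of the moments
gives $\av{\rho^{n+1}}\ge hR\av{\rho^n}$. Insert these bounds and
\eqref{eq:hdelta} into \eqref{eq:sixth}, and divide by $h^2$:
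\[
 5R\ge14+\delta R+\frac{4\delta}n(R-2)\ge14+\delta R .
\]
By \eqref{eq:delta}, $R\ge490/173$. Since $h>1$,
\[
 \frac{d_p}{4\pi}=\frac{h^2R}3-h(1-\delta)
 \ge h\Bigl(\frac{490}{519}-\frac{33}{35}\Bigr)=\frac{23h}{18165}>0.\qedhere
\]
\end{proof}

\section{The convergent expansion and the quartic transition}
\label{sec:series}

For $t>0$, make the substitution
\begin{equation}\label{eq:scaling}
 u(x)=\sqrt{\frac t{4\pi}}\;U\Bigl(\sqrt{\frac t{1+t}}\,x\Bigr),\qquad
 \mu=4\pi(1+t),\qquad c=\frac p2(4\pi)^{-p/2}\lambda\,t^{\eps/2}.
\end{equation}
Put $N_t(U)=U(e^{tU^2}-1)/t$ and $N_0(U)=U^3$. Then $u$ is a normalized
solution of \eqref{eq:EL} exactly when
\begin{equation}\label{eq:system}
 U=\Res\bigl(N_t(U)-cU^{p-1}\bigr),\qquad
 \|U\|_2^2+t\int\bigl(UN_t(U)-cU^p\bigr)dx=4\pi .
\end{equation}
Given the first equation, the second says
$(1+t)\|U\|_2^2+t\|\nabla U\|_2^2=4\pi$. The Pohozaev identity gives
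$J_{\lambda,p}(u)=(1+t)^2\|U\|_2^2$, and hence
\begin{equation}\label{eq:value}
 J_{\lambda,p}(u)-4\pi=t\bigl(4\pi-(1+t)\|\nabla U\|_2^2\bigr).
\end{equation}
We treat $c$ as an unknown and $t$ as a parameter. With this choice the
system stays regular at $p=4$. Fix $\bar p>4$.

\begin{lemma}\label{lem:branch}
There is a real-analytic solution $(U(t,p),c(t,p))\in X_+\times\R$ of
\eqref{eq:system}, defined near $\{0\}\times[4,\bar p]$, which equals
$(U_p,c_p)$ at $t=0$. For small $|t|$ it is the only solution within a fixed
distance of $(U_p,c_p)$.
\end{lemma}

\begin{proof}
The system is analytic by Lemma~\ref{lem:X} with $\gamma=2$. At $t=0$ its
derivative in $(U,c)$ is
\[
 (\phi,\kappa)\mapsto
 \bigl(\Res(L\phi+\kappa U_p^{p-1}),\,2(U_p,\phi)\bigr),
\]
a compact perturbation of the identity. An element of the kernel satisfies
$\phi=\kappa\,\partial_cU$ and $\kappa M'(c_p)=0$, so it vanishes. The
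analytic implicit function theorem therefore applies at each
$p\in[4,\bar p]$. The local solutions agree at $t=0$ by uniqueness of
$(U_p,c_p)$, and they patch together by compactness of the interval.
\end{proof}

Define analytic functions $\chi$ and $B$ by
\[
 c(t,p)=c_p\,e^{t\chi(t,p)/2},\qquad
 4\pi-(1+t)\|\nabla U(t,p)\|_2^2=\eps A_p+tB(t,p).
\]
Put $t=\eps s$. By \eqref{eq:y} and \eqref{eq:constants}, the last relation
in \eqref{eq:scaling} and formula \eqref{eq:value} become
\begin{equation}\label{eq:ys}
 y=A_p\,s\,e^{-s\chi(\eps s,p)},\qquad
 J_{\lambda,p}(u)-4\pi=\eps^2\bigl(A_ps+s^2B(\eps s,p)\bigr).
\end{equation}
Since $A_p>0$ on $[4,\bar p]$, the first equation has a unique small solution
$s=s(y,p)$, analytic near $\{0\}\times[4,\bar p]$. For $4<p\le\bar p$ and
$0<y<y_0$, with $y_0$ small, let $u^\flat_{\lambda,p}$ be the corresponding
normalized solution of \eqref{eq:EL}. Expanding in $y$ gives
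\begin{equation}\label{eq:flat}
 J_{\lambda,p}(u^\flat_{\lambda,p})=4\pi+\eps^2\Sigma(y,p),\qquad
 \Sigma(y,p)=\sum_{j\ge1}a_j(p)y^j,\qquad a_1=1 .
\end{equation}
The $a_j$ are analytic and independent of $\bar p$. Cauchy's estimates give
$|a_j|\le C^j$ on $[4,\bar p]$. It remains to identify $u^\flat_{\lambda,p}$
with the extremal.

\begin{lemma}\label{lem:identify}
Let $4<p_j\le\bar p$, $p_j\to p$ and $\liminf\lambda_j>\ell_p$. Let $u_j$ be
centred radial extremals at $(\lambda_j,p_j)$ with $\|\nabla u_j\|_2\to0$.
Then $u_j=u^\flat_{\lambda_j,p_j}$ for large $j$.
\end{lemma}

\begin{proof}
Put $g_j=\|\nabla u_j\|_2^2$. By \eqref{eq:EL}, the multiplier is
$4\pi(1+t_j)=S(\lambda_j,p_j)/(1-g_j)$. Lemma~\ref{lem:known}(i)--(ii) gives
$g_j\le t_j\to0$. Define $(U_j,c_j)$ by \eqref{eq:scaling}. Then
$\|\nabla U_j\|_2^2=4\pi g_j/t_j\le4\pi$ and $\|U_j\|_2^2\le4\pi$. By Ruf's
inequality, $U_j^3e^{t_jU_j^2}$ is bounded in $L^2$. Since $c_j>0$,
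\[
 0<U_j\le\Res\bigl(U_j^3e^{t_jU_j^2}\bigr),
\]
so $U_j$ is bounded in $L^\infty$. At the origin the equation gives
\[
 1+c_jU_j(0)^{p_j-2}\le U_j(0)^2e^{t_jU_j(0)^2}.
\]
Hence $U_j(0)$ is bounded below and $c_j$ is bounded.

By Lemma~\ref{lem:X}(ii), every subsequence of $(U_j,c_j)$ has a limit point
in $X_+\times[0,\infty)$. That point solves \eqref{eq:limit} with mass
$4\pi$, so it is $(U_p,c_p)$. By Lemma~\ref{lem:branch},
$(U_j,c_j)=(U(t_j,p_j),c(t_j,p_j))$ for large $j$. Finally,
$t_j^{\eps_j/2}=(\ell_p+o(1))/\lambda_j$ stays below a constant less than
one. Thus $t_j/\eps_j\to0$, even if $\eps_j\to0$. So $t_j/\eps_j$ is the
small solution of the first equation in \eqref{eq:ys}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Part (i) follows from the uniqueness of $(U_p,c_p)$, formula
\eqref{eq:constants} and Proposition~\ref{prop:sign}.

For $\lambda>\ell_p$ we have
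\begin{equation}\label{eq:ysmall}
 y=\frac{A_p}\eps\Bigl(\frac{\ell_p}\lambda\Bigr)^{2/\eps}
 \le\frac{A_p}{2\log(\lambda/\ell_p)} .
\end{equation}
So $y\to0$ as $\lambda\to\infty$, uniformly for $4<p\le\bar p$. Let $u_j$ be
centred radial extremals with $\lambda_j\to\infty$ and $4<p_j\le\bar p$.
Since $\lambda_j\|u_j\|_{p_j}^{p_j}\le S(0,2)$, we have
$u_j\rightharpoonup0$. Lemma~\ref{lem:known}(ii) gives
$\|\nabla u_j\|_2\to0$, so Lemma~\ref{lem:identify} applies along
subsequences. Consequently there is $\lambda_0$ such that
$u^\flat_{\lambda,p}$ is the only centred radial extremal for
$\lambda\ge\lambda_0$ and $4<p\le\bar p$. With Lemma~\ref{lem:EL} and
\eqref{eq:flat}, this proves uniqueness and \eqref{eq:series}.

For fixed $p$ we have $t\lambda^{2/\eps}=\ell_p^{2/\eps}+O(t)$ and
$U(t,p)=U_p+O(t)$ in $H^1$. Since $x\cdot\nabla U_p\in H^1$, formula
\eqref{eq:scaling} gives the rate in (iii). Comparison with
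\eqref{eq:GL-two} gives $a_2=\eps^2D_p/\Cp^2=d_p/A_p^2$. The last expression
is continuous and positive at $p=4$.

The functions $u^\flat_{\lambda,p}$ form a $C^1$ curve of constrained
critical points. Hence the $\lambda$-derivative of \eqref{eq:flat} is
$-\|u^\flat_{\lambda,p}\|_p^p$. By \eqref{eq:scaling}, this says
\[
 y\,\partial_y\Sigma=s(1+t)\,\frac cp\|U\|_p^p .
\]
Letting $p\downarrow4$ at fixed $y$ gives $y\,\partial_y\Sigma=A_4s$, where
$y=A_4se^{-\chi(0,4)s}$. Lagrange inversion yields
$ja_j(4)=j^{j-1}(\chi(0,4)/A_4)^{j-1}/j!$, which is \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Write $\lambda_*=\lambda_*(4)$. Taylor's formula and the Sobolev bounds in
$L^3$ and $L^5$ give, uniformly on $\A$,
\begin{equation}\label{eq:taylor}
 \|u\|_p^p=\|u\|_4^4+\eps\int u^4\log|u|\,dx+O(\eps^2).
\end{equation}

\emph{An alternative.}
Let $p_j\downarrow4$ and $\lambda_j\to\lambda\in(\lloc,\infty]$, and let
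$u_j$ be centred radial extremals at $(\lambda_j,p_j)$. Along a subsequence,
one of the following holds:
\begin{itemize}
\item[(a)] $\lambda\ge\lambda_*$, $\|\nabla u_j\|_2\to0$ and
$u_j=u^\flat_{\lambda_j,p_j}$;
\item[(b)] $\lambda\le\lambda_*$, and $u_j$ converges in $H^1$ to an extremal
for $S(\lambda,4)$.
\end{itemize}
The case $\lambda=\infty$ was treated above. Otherwise $u_j$ is a maximizing
sequence for $S(\lambda,4)$, by \eqref{eq:taylor}. A nonzero weak limit gives
(b), by Lemma~\ref{lem:known}(iii). A zero weak limit gives
$\|\nabla u_j\|_2\to0$ and $S(\lambda,4)=4\pi$, and hence (a) by
Lemma~\ref{lem:identify}.

\emph{The transition parameter.}
Let $2g_0=\min_{\mathcal E}\|\nabla u\|_2^2>0$. Call a centred radial
extremal \emph{large} if $\|\nabla u\|_2^2\ge g_0$, and set
\[
 \Lambda(p)=\sup\{\lambda:\ S(\lambda,p)\text{ has a large extremal}\}.
\]
By (a), $\limsup_{p\downarrow4}\Lambda(p)\le\lambda_*$. Fix
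$\lambda<\lambda_*$ close to $\lambda_*$. By Lemma~\ref{lem:known}(iv), all
extremals at $(\lambda,4)$ have gradient energy above $g_0$. By (b), those at
$(\lambda,p)$ are large for $p$ near $4$. Thus $\Lambda(p)\to\lambda_*$.

If $\lambda_j>\Lambda(p_j)$, case (b) would give an element of $\mathcal E$
with gradient energy at most $g_0$. So (a) holds. Hence, for small $\eps$,
$u^\flat_{\lambda,p}$ is the only centred radial extremal for every
$\lambda>\Lambda(p)$. By continuity it is also an extremal at $\Lambda(p)$.
Since $\lambda_*>\ell_4$, the identity in \eqref{eq:ysmall} shows that $y$
and $t$ are exponentially small in $1/\eps$, uniformly for
$\lambda\ge\Lambda(p)$. In particular \eqref{eq:series} holds there.

By Lemma~\ref{lem:known}(iv), there is also a large extremal $u^\sharp_p$ at
$\Lambda(p)$. By (b), its $H^1$ distance from $\mathcal E$ tends to zero as
$p\downarrow4$. So $\|u_p^\sharp\|_p^p$ is bounded below, whereas
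$\|u^\flat_{\Lambda(p),p}\|_p^p\to0$. For every extremal $u$, the number
$-\|u\|_p^p$ is a subgradient of the convex function $S(\cdot,p)$. This
proves (ii).

For $u\in\mathcal E$ we have $J_{\lambda_*,4}(u)=4\pi$ and
$J_{\Lambda(p),p}(u)\le4\pi+o(\eps)$. Also
$J_{\lambda_*,4}(u_p^\sharp)\le4\pi<J_{\Lambda(p),p}(u_p^\sharp)$. Therefore
\[
 \lambda_*\frac{\|u\|_4^4}{\|u\|_p^p}-o(\eps)\le\Lambda(p)
 \le\lambda_*\frac{\|u_p^\sharp\|_4^4}{\|u_p^\sharp\|_p^p}.
\]
Choose $u$ to minimize $\mathcal L$ on $\mathcal E$. Then \eqref{eq:taylor}
and the continuity of $\mathcal L$ give \eqref{eq:Lambda}.

\emph{The prefactor.}
Uniformly for $\lambda\ge\Lambda(p)$,
\begin{equation}\label{eq:leading}
 S(\lambda,p)-4\pi=\eps A_p(\ell_p/\lambda)^{2/\eps}\bigl(1+O(y)\bigr).
\end{equation}
Let a dot denote $\partial_p$ at $p=4$, and put
$U=U_4=\sqrt{4\pi}\,Q/\|Q\|_2$. Then $(U,\dot U)=0$ and
$L\dot U=-\dot cU^3-c_4U^3\log U$. Pair this equation with $U+rU'$, and note
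that $L(U+rU')=-2U$. The identity
$\int U^{q-1}(U+rU')=(1-2/q)\int U^q$ and its $q$-derivative at $q=4$ give
$\dot c/c_4=-\frac14-\mathcal L(U)$. Consequently
\[
 \dot\ell/\ell_4=-\tfrac12-\mathcal L(Q)+\log\|Q\|_2,\qquad
 \ell_p^{2/\eps}=\lloc^{2/\eps}\,\|Q\|_2^2\,e^{-1-2\mathcal L(Q)}
 \bigl(1+O(\eps)\bigr).
\]
Together with \eqref{eq:constants} and \eqref{eq:leading}, this proves
\eqref{eq:prefactor}.
\end{proof}

\section{Analyticity and finiteness on the whole range}\label{sec:global}

To include the limit $\lambda\to-\infty$, fix $p\ge2$ and consider
\[
 T(\alpha,\beta)=\sup_{u\in\A}
 \int\bigl(\alpha(e^{4\pi u^2}-1)+\beta|u|^p\bigr)dx
\]
on a compact segment $I$ of one of two kinds. On the first kind, $\alpha=1$
and $\lambda=-\beta$ runs over a compact interval of attainment. On the
second, $p>2$, $\beta=1$ and $0\le\alpha\le1$. There
$T(\alpha,1)=\alpha S(-1/\alpha,p)$ for $\alpha>0$. Write
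\[
 F(w):=4\pi\alpha we^{4\pi w^2}+\tfrac p2\beta w^{p-1}=\nu w+f(w),
 \qquad \nu=F'(0).
\]
As in Lemma~\ref{lem:EL}, a centred radial extremal solves
$\mu(-\Delta u+u)=F(u)$. By Lemma~\ref{lem:known}(i),
$\mu=T/\|u\|_2^2>\max\{\nu,0\}$. Put $\sigma=\mu-\nu$ and
$u=W(\sqrt{\sigma/\mu}\,\cdot)$. The equation and the normalization become
\begin{equation}\label{eq:W}
 W=\sigma^{-1}\Res f(W),\qquad \int WF(W)\,dx=\sigma .
\end{equation}
Conversely, each solution $W\in X_+$ of \eqref{eq:W} with
$\mu>\max\{\nu,0\}$ gives a normalized $u$. By the Pohozaev identity, the
functional has the value $\mu^2\sigma^{-1}\|W\|_2^2$ at $u$.

\begin{lemma}\label{lem:K}
The triples $(W,\mu,(\alpha,\beta))$ that come from centred radial extremals
form a compact set $\mathcal K\subset X_+\times\R\times I$, which projects
onto $I$.
\end{lemma}

\begin{proof}
Compactness in $H^1$ follows from Lemma~\ref{lem:known}(iv), except when
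$\alpha\to0$. In that case the extremals form a maximizing sequence for
$\|u\|_p$ on $\A$. By radial compactness, a weak limit is a maximizer. It is
therefore normalized, and the convergence is strong. The map $u\mapsto F(u)$
is continuous from $H^1$ to $L^2$, so the extremals are bounded in $H^2$.
Now apply Lemma~\ref{lem:X}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) System \eqref{eq:W} is analytic, and the $W$-derivative of its first
equation is a compact perturbation of the identity. Apply the
Lyapunov--Schmidt reduction at a point of $\mathcal K$. The nearby solutions
are then the image, under an analytic map, of the common zero set of finitely
many analytic functions in a closed finite-dimensional ball. Cover
$\mathcal K$ by finitely many such pieces. Send each solution with parameter
in $I$ to that parameter and its value $\mu^2\sigma^{-1}\|W\|_2^2$. The image
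is a compact subanalytic set $\Gamma\subset I\times\R$. It contains the graph
of $T$ and has no point above that graph.

Bounded subanalytic sets are stable under projections and differences, so the
graph of $T$ is subanalytic. A continuous function on a compact interval with
subanalytic graph is analytic outside a finite set, and has convergent
one-sided Puiseux expansions at every point. We refer to~\cite{BM} for these
facts. One segment of each kind, or a single segment if $p=2$, covers all
$\lambda$ except half-lines on which $S(\cdot,p)$ is affine or is given by
\eqref{eq:series}. This proves (i).

(ii) Fix $(\alpha,\beta)=(1,-\lambda)$, and let $\mathcal K_\lambda$ be the
compact set of pairs $(W,\mu)$ that come from centred radial extremals. On
this set the analytic map
\[
 G(W,\mu)=\bigl(W-\sigma^{-1}\Res f(W),\
 \|W\|_2^2-\sigma\mu^{-2}S(\lambda,p)\bigr)
\]
vanishes. If $p>4$ and $\lambda\notin Z_p$, every extremal has
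$\|u\|_p^p=-\partial_\lambda S(\lambda,p)$. In that case we give $G$ the
further component $\|W\|_p^p+\sigma\mu^{-1}\partial_\lambda S(\lambda,p)$.

We claim that $D_WG$ is injective on $\mathcal K_\lambda$. Suppose that
$\phi\ne0$ lies in its kernel. Then $(W,\phi)=0$ and $L_W\phi=0$, where
$L_W=-\Delta+1-f'(W)/\sigma$. By maximality, $L_W\ge0$ on a subspace of
codimension one, so $L_W$ has at most one negative eigenvalue. By Sturm's
theorem and orthogonality to $W$, the radial function $\phi$ changes sign
exactly once. It follows that
\begin{equation}\label{eq:monotone}
 (H(W)W,\phi)\ne0\quad\text{for every continuous, strictly increasing }H
 \text{ on }[0,\infty).
\end{equation}
If $p>4$, the further component gives $(W^{p-1},\phi)=0$, contradicting
\eqref{eq:monotone}. If $p\le4$, we use the classical identities
\[
 L_W(rW')=2\bigl(f(W)/\sigma-W\bigr),\qquad
 L_WW=\bigl(f(W)-Wf'(W)\bigr)/\sigma .
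\]
They show that $\phi$ is orthogonal to $F(W)$ and to $WF'(W)$, and hence to
\[
 WF'(W)-(p-1)F(W)=4\pi W(2-p+2z)e^{z},\qquad z=4\pi W^2 .
\]
The derivative of $(2-p+2z)e^z$ is $(4-p+2z)e^z$, which is positive for
$z>0$. This again contradicts \eqref{eq:monotone} and proves the claim.

Being injective and Fredholm, $D_WG$ has a bounded left inverse. Compose $G$
with it and apply the implicit function theorem. Near each of its points,
$\mathcal K_\lambda$ then lies on an analytic graph $W=W(\mu)$. At an
accumulation point of $\mathcal K_\lambda$, the identity theorem shows that
$G=0$ and \eqref{eq:W} hold along the whole local graph. The graph therefore
consists of positive radial extremals, which are centred radial by
Lemma~\ref{lem:EL}. So $\mu$ has no maximum on the compact set of
accumulation points, and this set must be empty. Hence $\mathcal K_\lambda$
is finite, and Lemma~\ref{lem:EL} gives (ii).
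\end{proof}

\begin{remark}
For $p=2$ and $\lambda\notin Z_2$, all extremals have the same mass, and
hence the same gradient energy. Each of them maximizes
$\|u\|_2^{-2}\int(e^{4\pi u^2}-1)$ at that energy. By the computer-assisted
result \cite[Corollary 1.2]{CZZ}, such a maximizer is unique up to sign,
translation and dilation. So the extremal for $S(\lambda,2)$ is unique up to
sign and translation for all but finitely many
$\lambda\in[\lambda_-,\lambda_+]$. None of the three theorems depends
on~\cite{CZZ}.
\end{remark}

\end{document}
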